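\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{ques}{Question}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Local entropy and rigidity of positively cw-expansive maps on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the continuous self-maps of compact connected manifolds that are h-expansive and positively continuum-wise expansive. In every dimension, and without assuming shadowing, transitivity, or local injectivity, such a map is topologically conjugate to an expanding infra-nil-endomorphism. The same holds for every positively countably-expansive (equivalently, positively measure-expansive) map. This extends the classification of Gromov and Hiraide. It also settles, on manifolds, the one-sided form of a question of Artigue et al., which Kawaguchi answered negatively on a totally disconnected space. The proof rests on a spectral decomposition theorem for arbitrary positively continuum-wise expansive maps of manifolds.
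\end{abstract}

\maketitle

\section{Introduction}

{\em Expansiveness} and {\em shadowing} are the two properties by which hyperbolicity is recognized in topological dynamics (see \cite{AH}). Several weaker forms of expansiveness have been studied, among them h-expansiveness \cite{Bo}, continuum-wise expansiveness \cite{Ka}, and countable or measure expansiveness \cite{AC,MS}. A basic problem is to decide when these notions describe new dynamics and when they lead back to hyperbolic systems.

Artigue, Carvalho, Cordeiro, and Vieitez proved that a non-wandering surface homeomorphism with shadowing is conjugate to an Anosov diffeomorphism if it is countably-expansive, or both h-expansive and cw-expansive (Theorem B of \cite{ACCV2}). They asked whether a transitive, h-expansive, and cw-expansive homeomorphism with shadowing must have a point with a trivial dynamical ball. In \cite{K}, Kawaguchi characterized h-expansiveness for chain transitive maps with shadowing and obtained a counter-example. The example is totally disconnected, so it does not tell us what happens on manifolds.

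In this paper, we solve the one-sided version of the problem on manifolds of every dimension. The one-sided hyperbolic systems are completely known. By the work of Shub \cite{Sh} and Gromov \cite{G}, and of Coven and Reddy \cite{CR} and Hiraide \cite{H1} in the topological setting, a positively expansive map of a closed connected manifold is conjugate to an expanding infra-nil-endomorphism. Hiraide also showed that there is no such map on a compact connected manifold with boundary \cite{H2}. These results start from a locally injective map, while the weaker forms of expansiveness allow folding and branching. For positively measure-expansive maps, expansion has been obtained under $C^1$-robust or $C^1$-generic assumptions \cite{LLMS}. We classify such maps individually, assuming only continuity.

We first fix the terminology. Let $X$ be a compact space with a metric $d$ and let $f\colon X\to X$ be a continuous map. For $K\subset X$, let $s_n(K,r)$ be the maximal number of points of $K$ any two of which satisfy $d(f^i(x),f^i(y))>r$ for some $0\le i<n$, and put
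\[
h(f,K)=\lim_{r\to0}\limsup_{n\to\infty}\frac1n\log s_n(K,r).
\]

\begin{defi}
For $x\in X$ and $\epsilon>0$, put
\[
\Phi_\epsilon(x)=\{y\in X\colon d(f^i(x),f^i(y))\le\epsilon\ \text{ for all $i\ge0$}\}.
\]
The map $f$ is called
\begin{itemize}
\item {\em positively expansive} if, for some $\epsilon>0$, every $\Phi_\epsilon(x)$ equals $\{x\}$,
\item {\em positively countably-expansive} if, for some $\epsilon>0$, every $\Phi_\epsilon(x)$ is countable,
\item {\em positively cw-expansive} if, for some $\epsilon>0$, every $\Phi_\epsilon(x)$ is totally disconnected,
\item {\em h-expansive} if, for some $\epsilon>0$, every $\Phi_\epsilon(x)$ satisfies $h(f,\Phi_\epsilon(x))=0$,
\item {\em positively measure-expansive} if, for each non-atomic Borel probability measure $\mu$, there is $\epsilon>0$ such that every $\Phi_\epsilon(x)$ is $\mu$-null.
\end{itemize}
\end{defi}

\begin{rem}\label{measure}
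Positive countable expansiveness implies positive cw-expansiveness. It is equivalent to positive measure expansiveness, by the argument of \cite{AC}. Indeed, countable sets are null for non-atomic measures. Conversely, if for every $j\ge1$ some $\Phi_{1/j}(x_j)$ is uncountable, then this compact set carries a non-atomic probability measure $\mu_j$, and the definition fails for $\mu=\sum_j2^{-j}\mu_j$.
\end{rem}

A pair $(x,y)\in X^2$ is {\em scrambled} if the sequence $d(f^i(x),f^i(y))$ has lower limit zero and positive upper limit. An {\em infra-nilmanifold} is a compact quotient $\Gamma\backslash N$, where $N$ is a simply connected nilpotent Lie group, $F\subset{\rm Aut}(N)$ is a finite group, and $\Gamma\subset N\rtimes F$ is a discrete torsion-free subgroup. An {\em expanding infra-nil-endomorphism} is a self-map of $\Gamma\backslash N$ induced by an affine map of $N$ whose linear part has all eigenvalues outside the unit circle (see \cite{De}).

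The one-sided form of the problem discussed in \cite{ACCV2,K} can now be stated as follows.

\begin{ques}
Let $f$ be an h-expansive and positively cw-expansive map of a compact manifold, transitive and with shadowing if necessary. Is $\Phi_\epsilon(x)=\{x\}$ for some $x$ and $\epsilon>0$? Is $f$ positively expansive?
\end{ques}

From now on, $M$ is a closed connected topological manifold of dimension $m\ge1$ with a metric $d$, and $X$ is a compact subset of $M$ whose interior $\Int X$ in $M$ is non-empty. The main case is $X=M$. The setting also includes compact connected manifolds with boundary, by taking the double, and compact subsets of $\mathbb{R}^m$ with non-empty interior.

Our main theorem gives a positive answer, with no use of transitivity or shadowing.

\begin{thm}\label{main}
For a continuous map $f\colon X\to X$, the following are equivalent.
\begin{itemize}
\item[(1)] $f$ is h-expansive and positively cw-expansive.
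\item[(2)] $f$ is positively countably-expansive.
\item[(3)] $f$ is positively measure-expansive.
\item[(4)] $f$ is positively cw-expansive and, for some $\epsilon>0$, there is no scrambled pair $(x,y)$ with $y\in\Phi_\epsilon(x)$.
\item[(5)] $f$ is positively cw-expansive and, for some $\epsilon>0$, no $\Phi_\epsilon(x)$ contains two distinct periodic points.
\item[(6)] $f$ is positively expansive.
\item[(7)] $X=M$ and $f$ is topologically conjugate to an expanding infra-nil-endomorphism.
\end{itemize}
\end{thm}

Expanding endomorphisms are mixing and have the shadowing property \cite{AH}, and infra-nilmanifolds are aspherical. Hence we obtain the following corollary.

\begin{cor}
A map satisfying one of {\rm(1)--(5)} is mixing and has the shadowing property. No such map exists on a closed connected manifold that is not homeomorphic to an infra-nilmanifold (for instance, on $S^m$ with $m\ge2$), on a compact connected manifold with non-empty boundary, or on a compact subset of $\mathbb{R}^m$ with non-empty interior.
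\end{cor}

In contrast, positively cw-expansive maps exist on every triangulable closed manifold (Example \ref{all}). The second theorem describes all positively cw-expansive maps of $X$. It is an analogue, in every dimension, of the decomposition of a piecewise expanding interval map into finitely many transitive cycles of intervals (see \cite{Bl} for the one-dimensional theory).

\begin{thm}\label{spectral}
Let $f\colon X\to X$ be positively cw-expansive. Then there are finitely many pairwise disjoint non-empty open subsets $G_1,\dots,G_k$ of $\Int X$ with the following properties.
\begin{itemize}
\item[(1)] $f(\overline{G_j})=\overline{G_j}$.
\item[(2)] If $U\subset G_j$ is non-empty and open and $K\subset G_j$ is compact, then $K\subset\bigcup_{i=1}^Nf^i(U)$ for some $N$. In particular, $f$ is transitive on $\overline{G_j}$.
\item[(3)] The periodic points of $f$ are dense in $\overline{G_j}$.
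\item[(4)] The points whose orbits enter $G_1\cup\dots\cup G_k$ form an open and dense subset of $\Int X$.
\end{itemize}
In particular, if $f$ is transitive, then its periodic points are dense in $X$.
\end{thm}

The third theorem says that, outside the algebraic case, h-expansiveness fails near every point of $\Int X$. We write $\sigma$ for the shift on $\{0,1\}^{\mathbb N}$.

\begin{thm}\label{horse}
Let $f\colon X\to X$ be positively cw-expansive, and suppose that condition {\rm(7)} of Theorem \ref{main} fails. Then the following hold for every $\epsilon>0$.
\begin{itemize}
\item[(1)] Every non-empty open subset of $G_1\cup\dots\cup G_k$ contains a compact set $Y$ such that, for some $p\ge1$,
\begin{itemize}
\item[$\bullet$] $f^p(Y)=Y$ and $\diam f^i(Y)\le\epsilon$ for all $i\ge0$,
\item[$\bullet$] there is a factor map $\pi\colon(Y,f^p)\to(\{0,1\}^{\mathbb N},\sigma)$,
\item[$\bullet$] $Y$ contains two distinct periodic points.
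\end{itemize}
\item[(2)] The set $\{x\in\Int X\colon h(f,\Phi_\epsilon(x))>0\}$ is dense in $\Int X$.
\end{itemize}
\end{thm}

\begin{rem}
Small horseshoes of this kind are constructed from shadowing in Lemma 3.1 of \cite{ACCV1} and Theorem 1.4 of \cite{K}, and condition (4) of Theorem \ref{main} is modeled on the latter. We replace shadowing by covering relations of non-zero degree, a familiar tool (see \cite{ZG}). The new steps are that cw-expansiveness forces every open set to cover a member of a fixed finite family (Lemma \ref{key}), and that a map with no folds on one $G_j$ is a covering map of the whole manifold (Lemmas \ref{inj} and \ref{cover}). The proof of Lemma \ref{key} adapts the classical nerve argument of dimension theory \cite{HW}.
\end{rem}

\begin{rem}
Our results concern the one-sided sets $\Phi_\epsilon(x)$. They do not decide whether Theorem B of \cite{ACCV2} extends to homeomorphisms of manifolds of arbitrary dimension.
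\end{rem}

The rest of the paper is arranged as follows. Section 2 contains the facts on continua and degrees that we need. Theorem \ref{spectral} is proved in Section 3. Section 4 contains the proofs of Theorems \ref{main} and \ref{horse}, followed by examples which show that the hypotheses cannot be dropped.

\section{Preliminaries}

Throughout Sections 2, 3, and 4, except in the proof of Theorem \ref{main} and in the examples, $f\colon X\to X$ is a positively cw-expansive map. Preimages under $f$ are taken in $X$. Unless stated otherwise, ``open'' means open in $M$.

\subsection{{\it Connected sets with small images}}

The next lemma is standard in the theory of cw-expansiveness \cite{Ka}, and its method goes back to \cite{Ma}. We include the proof.

\begin{lem}\label{shrink}
\leavevmode
\begin{itemize}
\item[(1)] For every $\epsilon>0$, there is $\delta>0$ such that, if $C\subset X$ is connected, $n\ge0$, and $\diam f^n(C)\le\delta$, then $\diam f^i(C)\le\epsilon$ for all $0\le i\le n$.
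\item[(2)] There is $\delta_0>0$ with the following property. For every $r>0$, there is $N\ge1$ such that, if $C\subset X$ is connected, $n\ge N$, and $\diam f^n(C)\le\delta_0$, then $\diam C\le r$.
\end{itemize}
\end{lem}

\begin{proof}
Taking closures, we may consider only continua. Fix $c>0$ such that every $\Phi_c(x)$ is totally disconnected. Then no non-degenerate continuum $C$ satisfies $\diam f^i(C)\le c$ for all $i\ge0$.

Suppose that (1) fails for some $\epsilon$, which we may assume is at most $c$. Then there are continua $C_j$ and integers $n_j$ with
\[
\lim_{j\to\infty}\diam f^{n_j}(C_j)=0,\qquad\max_{0\le i\le n_j}\diam f^i(C_j)>\epsilon.
\]
The subcontinua of $C_j$ form a connected space in the Hausdorff metric. Passing to a subcontinuum, we can therefore make this maximum equal to $\epsilon$. Replacing $C_j$ by an image at which the maximum is attained, and reducing $n_j$ accordingly, we can also assume that $\diam C_j=\epsilon$.

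Along a subsequence, $C_j$ converges to a continuum $C$ of diameter $\epsilon$, and either $n_j\to\infty$ or $n_j$ is a constant $n$. In the first case, $\diam f^i(C)\le\epsilon$ for all $i\ge0$. In the second case, this holds for $i\le n$, and $f^n(C)$ is a point. Both cases contradict the choice of $c$.

For (2), let $\delta_0$ be given by (1) for $\epsilon=c$. If (2) fails for some $r$, there are continua $C_j$ and integers $n_j\to\infty$ such that $\diam C_j>r$ and $\diam f^i(C_j)\le c$ for $0\le i\le n_j$. Any limit of the $C_j$ gives the same contradiction.
\end{proof}

\subsection{{\it Degree and covering relations}}

A {\em domain} is a non-empty, connected, orientable open subset of $M$. A {\em ball} is a set that corresponds to $\{|x|<1\}$ in a chart whose range contains $\{|x|\le1\}$.

A proper continuous map $g\colon A\to D$ between connected oriented $m$-manifolds without boundary has an integer degree, with the following properties (see Section VIII.4 of \cite{Do}).
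\begin{itemize}
\item If the degree is non-zero, then $g$ is surjective.
\item The degree is multiplicative under composition, and homeomorphisms have degree $\pm1$.
\item If $E\subset D$ is non-empty, open, and connected, then each component of $g^{-1}(E)$ is mapped properly to $E$. Only finitely many of these maps have non-zero degree, and their degrees add up to that of $g$.
\item If $A$ and $D$ are open subsets of $\mathbb{R}^m$, the degree is the Brouwer degree $\deg(g,A,y)$ for any $y\in D$.
\end{itemize}

\begin{rem}\label{proper}
Let $D$ be open and let $A$ be a component of $f^{-n}(D)$ with $A\subset\Int X$. Then $A$ is a component of the open set $f^{-n}(D)\cap\Int X$, so it is open. Since $A$ is closed in $f^{-n}(D)$ and $X$ is compact, the map $f^n\colon A\to D$ is proper.
\end{rem}

\begin{defi}
For domains $A,D$ and $n\ge1$, we write $A\Rightarrow_nD$ if $A\subset X$, $f^n(A)\subset D$, and $f^n\colon A\to D$ is proper and has non-zero degree. For an open set $U$, we write $U\leadsto D$ if $A\Rightarrow_nD$ for some domain $A\subset U$ and some $n\ge1$.
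\end{defi}

\begin{lem}\label{degree}
Suppose that $A\Rightarrow_nD$.
\begin{itemize}
\item[(1)] We have $f^n(A)=D$ and $\overline A\cap f^{-n}(D)=A$. In particular, $D\subset\Int X$, and $A$ is a component of $f^{-n}(D)$.
\item[(2)] For every domain $E\subset D$, there is a domain $A'\subset A$ with $A'\Rightarrow_nE$.
\item[(3)] If $D\Rightarrow_lE$, then $A\Rightarrow_{n+l}E$.
\item[(4)] If $D$ is a ball and $\overline A\subset D$, then $f^n$ has a fixed point in $A$.
\end{itemize}
\end{lem}

\begin{proof}
The equality $f^n(A)=D$ and assertions (2) and (3) follow from the properties of the degree listed above. Let $x\in\overline A\cap f^{-n}(D)$, and let $K\subset D$ be a compact neighborhood of $f^n(x)$. Then $x$ lies in the closure of the compact set $A\cap f^{-n}(K)$, and so $x\in A$. Thus $A$ is connected, open, and closed in $f^{-n}(D)$, which proves (1).

For (4), use a chart in which $D=\{|x|<1\}$. By (1), we have $|f^n(x)|=1>|tx|$ for all $x\in\partial A$ and $0\le t\le1$. Hence
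\[
\deg(f^n-{\rm id},A,0)=\deg(f^n,A,0)\ne0.\qedhere
\]
\end{proof}

By (2) and (3), if $U\leadsto D$ and a domain $E$ satisfies $E\subset D$ or $D\leadsto E$, then $U\leadsto E$. We use this without further comment.

\subsection{{\it Positively expansive covering maps}}

We need the following case of the theorem of Hiraide \cite{H1}, which relies on \cite{G}.

\begin{lem}[Gromov, Hiraide]\label{GH}
A positively expansive covering map of a closed connected topological manifold is topologically conjugate to an expanding infra-nil-endomorphism.
\end{lem}

\section{Proof of Theorem 1.2}

We start with the lemma that produces covering relations. It is essential that $\mathcal{D}_\delta$ does not depend on $U$ or $n$, and that $r(U)$ does not depend on $\delta$ or $n$.

\begin{lem}\label{key}
One can assign a finite family $\mathcal{D}_\delta$ of domains to every $\delta>0$, and a number $r(U)>0$ to every non-empty open set $U\subset\Int X$, so that the following holds. If $n\ge1$ and
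\begin{equation}\label{small}
\diam f^n(C)\le\delta\implies\diam C\le r(U)\qquad\text{for all connected $C\subset X$},
\end{equation}
then $A\Rightarrow_nD$ for some domain $A\subset U$ and some $D\in\mathcal{D}_\delta$.
\end{lem}

\begin{proof}
First, we define $\mathcal{D}_\delta$. Since $M$ has covering dimension $m$, there is a partition of unity $\varphi=(\varphi_1,\dots,\varphi_q)\colon M\to\mathbb{R}^q$ such that
\begin{itemize}
\item each $W_i=\{\varphi_i>0\}$ has diameter at most $\delta$ and lies in a ball,
\item each point of $M$ belongs to at most $m+1$ of the sets $W_i$.
\end{itemize}
For $I\subset\{1,\dots,q\}$ with $|I|=m+1$, let $\Delta_I$ be the open $m$-simplex spanned by the standard basis vectors indexed by $I$. The sets
\[
W_I=\bigcap_{i\in I}W_i=\varphi^{-1}(\Delta_I)
\]
are open and pairwise disjoint. Each component $D$ of $W_I$ is a domain, and $\varphi\colon D\to\Delta_I$ is proper. Let $\mathcal{D}_\delta$ consist of the components, for all $I$, on which this map has non-zero degree. Such a component meets the preimage of the barycenter of $\Delta_I$. This preimage is compact and meets only finitely many components, so $\mathcal{D}_\delta$ is finite.

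Next, we define $r(U)$. Fix a chart inside $U$ with range $\mathbb{R}^m$, identify its domain with $\mathbb{R}^m$, and put $B=\{|x|<1\}$. Choose $r(U)>0$ so that every subset of $M$ that meets $\overline B$ and has $d$-diameter at most $r(U)$ lies in the chart and has Euclidean diameter less than $1/4$.

Now assume \eqref{small}. For each $i$, consider the components $V$ of $f^{-n}(W_i)$ that meet $\overline B$. By \eqref{small}, they lie in the chart and have Euclidean diameter less than $1/4$. They are open by Remark \ref{proper}, so there are only countably many of them. Choose a point $p(i,V)$ in each. For $x\in\overline B$ with $f^n(x)\in W_i$, let $V_i(x)$ be the component of $f^{-n}(W_i)$ containing $x$. Define $H\colon\overline B\to\mathbb{R}^m$ by
\[
H(x)=\sum_{i\colon f^n(x)\in W_i}\varphi_i(f^n(x))\,p(i,V_i(x)).
\]
The map $H$ is continuous, because $V_i(x)$ is locally constant where it is defined and the points $p(i,V)$ form a bounded set. Also, $|H(x)-x|<1/4$ for all $x\in\overline B$.

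Choose $y$ with $|y|<1/4$ that does not lie in the affine hull of any $m$ or fewer of the points $p(i,V)$. This is possible because these hulls form a countable family of null sets. The linear homotopy from $H$ to the identity omits $y$ on $\partial B$, and so
\[
\deg(H,B,y)=1.
\]

Suppose that $H(x)=y$. Then $|x|<1/2$. By the choice of $y$, exactly $m+1$ terms occur in $H(x)$, so $f^n(x)\in W_I$ for some $I$. The component $A$ of $f^{-n}(W_I)$ containing $x$ lies in $V_i(x)$ for $i\in I$. Hence $A\subset B$, and $A$ is open. The components obtained in this way are pairwise disjoint and cover the compact set $H^{-1}(y)$. By additivity, one of them satisfies
\[
\deg(H,A,y)\ne0.
\]

On this $A$, each $V_i(x)$ with $i\in I$ is constant. Therefore
\[
H|_A=L\circ\varphi\circ f^n|_A
\]
for an affine map $L$ from the affine hull of $\Delta_I$ to $\mathbb{R}^m$, which sends the vertices to points $p(i,V)$. The map $L$ is invertible, for otherwise its image, which contains $y$, would be the affine hull of at most $m$ of these points. It follows that the proper map $\varphi\circ f^n\colon A\to\Delta_I$ has non-zero degree. It is the composition of the proper maps
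\[
f^n\colon A\to D\quad\text{and}\quad\varphi\colon D\to\Delta_I,
\]
where $D$ is the component of $W_I$ containing $f^n(A)$. Both maps thus have non-zero degree, which means that $A\Rightarrow_nD$ and $D\in\mathcal{D}_\delta$.
\end{proof}

We apply the lemma in two ways: with $\delta$ fixed and $n$ large, and with $n=1$ and $\delta$ small. Put $\mathcal{D}=\mathcal{D}_{\delta_0}$, where $\delta_0$ is as in Lemma \ref{shrink}.

\begin{cor}\label{two}
Let $U\subset\Int X$ be a non-empty open set.
\begin{itemize}
\item[(1)] $U\leadsto D$ for some $D\in\mathcal{D}$.
\item[(2)] There are domains $A\subset U$ and $E$ with $A\Rightarrow_1E$.
\end{itemize}
\end{cor}

\begin{proof}
By Lemma \ref{shrink}\,(2), condition \eqref{small} holds for $\delta=\delta_0$ and all large $n$. By Lemma \ref{shrink}\,(1), it holds for $n=1$ and all small $\delta$.
\end{proof}

On the finite set $\{D\in\mathcal{D}\colon D\subset X\}$, the relation $\leadsto$ is transitive, and every element has a successor. Call an element $D$ {\em terminal} if $D'\leadsto D$ for every $D'\in\mathcal{D}$ with $D\leadsto D'$. By finiteness, every element has a terminal successor. Hence
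\begin{equation}\label{reach}
\text{every non-empty open $U\subset\Int X$ satisfies $U\leadsto D$ for some terminal $D$.}
\end{equation}

Fix a terminal $D$. Call a domain $E$ {\em admissible} (for $D$) if $D\leadsto E$, and let $G(D)$ be the union of the admissible domains. This is an open subset of $\Int X$. It contains $D$, since $D\leadsto D$. Every sufficiently small ball around a point of $G(D)$ is admissible.

\begin{lem}\label{return}
If $U\subset G(D)$ is non-empty and open and $E$ is admissible, then $U\leadsto E$.
\end{lem}

\begin{proof}
Take an admissible ball $B\subset U$. By Corollary \ref{two}\,(1), $B\leadsto D'$ for some $D'\in\mathcal{D}$. Then $D\leadsto D'$, and so $D'\leadsto D$. Thus $B\leadsto D'\leadsto D\leadsto E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
Suppose that $D$ and $D'$ are terminal and that $G(D)$ meets $G(D')$. A small ball $B$ in the intersection is admissible for both. If $E$ is admissible for $D'$, then $D\leadsto B\leadsto E$ by Lemma \ref{return}. By symmetry, $G(D)=G(D')$. We let $G_1,\dots,G_k$ be the distinct sets of this form; they are pairwise disjoint. Let $G=G(D)$ be one of them.

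A compact subset of $G$ is covered by finitely many admissible domains. By Lemma \ref{return}, each of these lies in $f^i(U)$ for some $i\ge1$. This gives the inclusion in (2).

Let $B$ be an admissible ball. By Corollary \ref{two}\,(2), $A\Rightarrow_1E$ for some $A\subset B$, and $E$ is then admissible. So $f(B)$ meets $G$. Since $B$ can be an arbitrarily small neighborhood of any point of $G$, we get $f(\overline G)\subset\overline G$. The inclusion in (2) now gives $G\subset f(\overline G)$, which proves (1), and it shows that $f$ is transitive on $\overline G$.

For (3), let $B$ be an admissible ball and take a non-empty open set $U$ with $\overline U\subset B$. By Lemma \ref{return}, $A\Rightarrow_nB$ for some $A\subset U$ and $n\ge1$. By Lemma \ref{degree}\,(4), $B$ contains a periodic point.

The set in (4) is open by continuity and dense by \eqref{reach}. Finally, if $f$ is transitive, the closed invariant set $\overline{G_1}$ has non-empty interior and so equals $X$.
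\end{proof}

\section{Proofs of Theorems 1.1 and 1.3, and examples}

We say that $f$ has a {\em fold} in an open set $B$ if there are a domain $E$ and distinct domains $A_0,A_1\subset B$ with
\[
A_0\Rightarrow_1E\quad\text{and}\quad A_1\Rightarrow_1E.
\]
By Lemma \ref{degree}\,(1), $A_0$ and $A_1$ are then disjoint. The first lemma shows that non-injectivity is always detected by degrees.

\begin{lem}\label{inj}
If $f$ has no fold in a ball $B\subset\Int X$, then $f$ is injective on $B$.
\end{lem}

\begin{proof}
Let $x\in B$, let $W$ be a ball containing $f(x)$, and let $V$ be the component of $f^{-1}(W)$ containing $x$. By Lemma \ref{shrink}\,(1), $\diam V$ tends to zero with $\diam W$. For small $W$, we thus have $V\subset B$, so $V$ is a domain and $f\colon V\to W$ is proper.

We claim that $V\Rightarrow_1W$. By Corollary \ref{two}\,(2), there are domains $A\subset V$ and $E$ with $A\Rightarrow_1E$. Then $E\subset W$, and $A$ is a component of $V\cap f^{-1}(E)$. Since there is no fold in $B$, every other component of this set has degree zero over $E$. So the degree of $f\colon V\to W$ equals that of $f\colon A\to E$, which proves the claim.

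Suppose that $f(x)=f(x')$ for distinct $x,x'\in B$. For small $W$, the components of $f^{-1}(W)$ containing $x$ and $x'$ are distinct and lie in $B$. By the claim, they form a fold, a contradiction.
\end{proof}

In the next two lemmas, $G=G(D)$ for a terminal $D$.

\begin{lem}\label{cover}
Suppose that every point of $G$ has a neighborhood in which $f$ has no fold. Then $X=M$, and $f$ is a positively expansive covering map.
\end{lem}

\begin{proof}
By Lemma \ref{inj} and invariance of domain, every point of $G$ lies in an admissible ball $B$ that $f$ maps homeomorphically onto an open set. Then $B\Rightarrow_1f(B)$, so $f(B)$ is admissible. Hence $f(G)\subset G$, and every $f^n\colon G\to G$ is a local homeomorphism.

Let $W$ be any ball that meets $G$ and has diameter at most $\delta_0$. By Theorem \ref{spectral}\,(3), there is a periodic point $z\in W\cap G$. Let $n$ be a multiple of its period, and let $A$ be the component of $f^{-n}(W)$ containing $z$. If $n$ is large, then $A\subset G$ by Lemma \ref{shrink}\,(2). The map $f^n\colon A\to W$ is then open and, by Remark \ref{proper}, proper. Since $W$ is connected, we obtain
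\[
W=f^n(A)\subset G.
\]
It follows that $G$ is closed in $M$, and so $G=X=M$. Being a local homeomorphism of a closed connected manifold, $f$ is a covering map.

It remains to prove positive expansiveness. Choose $\eta>0$ such that $f(u)\ne f(v)$ whenever $0<d(u,v)\le2\eta$. Let $\delta\le\delta_0$ be given by Lemma \ref{shrink}\,(1) for $\epsilon=\eta$. Choose $0<e\le\eta$ so that any two points at distance at most $e$ are joined by a path of diameter at most $\delta$.

Let $y\in\Phi_e(x)$ and $n\ge1$. Join $f^n(x)$ to $f^n(y)$ by such a path, and lift it under $f^n$ to a path $\gamma_n$ from $x$ to some point $y'$. Since $\diam f^i(\gamma_n)\le\eta$ for $0\le i\le n$, we have
\[
d(f^i(y'),f^i(y))\le\eta+e\le2\eta\qquad(0\le i\le n).
\]
As $f^n(y')=f^n(y)$, downward induction on $i$ gives $y'=y$. Thus $d(x,y)\le\diam\gamma_n$, which tends to zero as $n\to\infty$ by Lemma \ref{shrink}\,(2). Hence $\Phi_e(x)=\{x\}$.
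\end{proof}

\begin{lem}\label{fold}
Suppose that $f$ has a fold in every neighborhood of some point $z\in G$. Then, for every $\epsilon>0$, every non-empty open set $U\subset G$ contains a set $Y$ as in Theorem \ref{horse}\,{\rm(1)}.
\end{lem}

\begin{proof}
Let $\delta$ be given by Lemma \ref{shrink}\,(1) for $\epsilon$. Choose admissible balls $B\ni z$ and $W\subset U$ of diameter at most $\delta$. Take a fold
\[
A_0,A_1\subset B,\qquad A_0\Rightarrow_1E,\qquad A_1\Rightarrow_1E.
\]
The domain $E$ is admissible, so $E\subset G$. Apply Lemma \ref{return} to an open set with closure in $W$, and to $E$. We obtain domains $P,Q$ and integers $a,b\ge1$ such that
\[
\overline P\subset W,\qquad P\Rightarrow_aB,\qquad Q\subset E,\qquad Q\Rightarrow_bW.
\]
By Lemma \ref{degree}\,(2), for $s=0,1$ there are domains $A_s'\subset A_s$ and $P_s\subset P$ with
\[
P_s\Rightarrow_aA_s'\Rightarrow_1Q\Rightarrow_bW.
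\]
Put $p=a+1+b$. Then $P_s\Rightarrow_pW$, and $P_0\cap P_1=\emptyset$ because $A_0\cap A_1=\emptyset$.

The set $f^i(P_0\cup P_1)$ lies in $f^i(P)$ for $0\le i\le a$, and equals $f^{i-a-1}(Q)$ for $a<i\le p$. The sets $P$ and $Q$ are connected, and their images $f^a(P)=B$ and $f^b(Q)=W$ have diameter at most $\delta$. Therefore
\begin{equation}\label{thin}
\diam f^i(P_0\cup P_1)\le\epsilon\qquad(0\le i\le p).
\end{equation}

Define a compact subset of $W$ by
\[
Y=\{x\in X\colon f^{jp}(x)\in\overline{P_0}\cup\overline{P_1}\ \text{ for all $j\ge0$}\}.
\]
Since $\overline{P_0}\cup\overline{P_1}\subset W$ and $\overline{P_s}\cap f^{-p}(W)=P_s$, we have $Y\subset P_0\cup P_1$. Since $f^p(P_s)=W$, we have $f^p(Y)=Y$. By \eqref{thin}, $\diam f^i(Y)\le\epsilon$ for all $i\ge0$.

Let $\pi(x)$ be the itinerary of $x\in Y$ under $f^p$ with respect to the disjoint open sets $P_0$ and $P_1$. Then $\pi$ is continuous and $\pi\circ f^p=\sigma\circ\pi$. By Lemma \ref{degree}\,(4), each $P_s$ contains a fixed point of $f^p$, and these two points belong to $Y$. Finally, $f^p(Y\cap P_s)=Y$ for $s=0,1$, so every finite word begins some itinerary. By compactness, $\pi$ is surjective.
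\end{proof}

\begin{proof}[Proof of Theorem \ref{horse}]
Since condition (7) fails, Lemmas \ref{cover} and \ref{GH} show that every $G_j$ has a point with a fold in each of its neighborhoods. Thus (1) follows from Lemma \ref{fold}.

For (2), let $U\subset\Int X$ be non-empty and open, and let $\delta$ be given by Lemma \ref{shrink}\,(1) for $\epsilon$. By \eqref{reach}, there are a domain $A\subset U$, an integer $n\ge1$, and a ball $W$ in some $G_j$ such that $A\Rightarrow_nW$ and $\diam W\le\delta$. Take $Y\subset W$ as in (1), and put $Y'=A\cap f^{-n}(Y)$. Then $f^n(Y')=Y$, and $\diam f^i(Y')\le\epsilon$ for all $i\ge0$. Hence $Y'\subset\Phi_\epsilon(x)$ for any $x\in Y'$.

The two compact subsets of $Y$ determined by the first symbol of $\pi$ are at distance greater than some $r>0$. Since $\pi$ is surjective, $s_{n+jp}(Y',r)\ge2^j$ for all $j\ge1$. We conclude that
\[
h(f,\Phi_\epsilon(x))\ge\frac{\log2}{p}>0\qquad\text{for all $x\in Y'\subset U$}.\qedhere
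\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (7) implies (6), and (6) implies each of (1)--(5). By Remark \ref{measure}, (2) and (3) are equivalent and imply positive cw-expansiveness. It therefore suffices to show that, if $f$ is positively cw-expansive and (7) fails, then (1), (2), (4), and (5) all fail.

Let $\epsilon>0$. Theorem \ref{horse}\,(2) shows that some $\Phi_\epsilon(x)$ has positive entropy, so (1) fails. Take $Y$ and $p$ as in Theorem \ref{horse}\,(1), so that $Y\subset\Phi_\epsilon(x)$ for every $x\in Y$. The set $Y$ is uncountable and contains two distinct periodic points, so (2) and (5) fail. Finally, $f^p\colon Y\to Y$ is a surjection with positive topological entropy. Every such map has a scrambled pair, by Corollary 2.4 of \cite{BGKM}. This pair is also scrambled for $f$, so (4) fails.
\end{proof}

We close with examples concerning the hypotheses of Theorem \ref{main}. Positive cw-expansiveness cannot be omitted from condition (1), since hyperbolic toral automorphisms are h-expansive. The first example shows that h-expansiveness cannot be omitted either.

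\begin{ex}\label{all}
Let $M$ be triangulable. Its barycentric subdivision folds simplicially onto an $m$-simplex, which we identify with $[0,1]^m$. This gives a finite-to-one continuous map $\alpha\colon M\to[0,1]^m$ with a continuous right inverse $\beta$. Let $T$ be the product of $m$ full tent maps, and put $f=\beta\circ T\circ\alpha$. Then $\alpha\circ f=T\circ\alpha$.

If $C\subset M$ is a non-degenerate continuum, some coordinate projection of $\alpha(C)$ is a non-degenerate interval. So $\alpha(f^n(C))$ has diameter at least $1$ for some $n$. By the uniform continuity of $\alpha$, the map $f$ is positively cw-expansive.

Nor can h-expansiveness be weakened to the condition $\lim_{\epsilon\to0}\sup_xh(f,\Phi_\epsilon(x))=0$. The Latt\`es map of $S^2=\mathbb{T}^2/\{\pm1\}$ induced by $x\mapsto2x$ is positively cw-expansive. It is a $C^\infty$ map, so it satisfies this condition by \cite{Bu}.
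\end{ex}

The assumption $\Int X\ne\emptyset$ is also needed. Example 4.1 of \cite{K} is h-expansive and, being totally disconnected, positively cw-expansive, but it is not positively countably-expansive. The following familiar map of a branched manifold shows that condition (2) does not imply (6), even on a connected polyhedron of codimension one.

\begin{ex}
Let $X\subset S^2$ consist of two oriented circles $a$ and $b$ of length $1$ joined at a point $v$, with the path metric. Let $f$ map $a$ onto the path $aab$ and $b$ onto the path $ab$, each at constant speed. Put $\epsilon=1/100$.

Two distinct points at distance at most $\epsilon$ are of one of two types. In the first type, they are joined by an oriented path whose length is their distance. Then the same is true of their images, and the distance at least doubles. In the second type, they lie on the two outgoing, or on the two incoming, branches at $v$. Then their images lie on a single branch, so the images coincide or are joined by a short oriented path.

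Hence $y\in\Phi_\epsilon(x)$ implies $f(y)=f(x)$, and every $\Phi_\epsilon(x)$ is finite. However, $f$ is not injective on any neighborhood of $v$, so it is not positively expansive.
\end{ex}

\end{document}
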